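\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{{}_0\mathcal{F}_0}
\newcommand{\Ai}{\mathrm{Ai}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Limits for circular Jacobi ensembles: a short proof]
{A short proof of the scaling limits for circular Jacobi beta-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.-Z. Liu found the scaling limits of expected products of characteristic
polynomials in the circular Jacobi $\beta$-ensemble at the spectrum singularity,
in the bulk and at the soft edge. We reprove all three for every $\beta>0$,
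without the steepest descent theory for Selberg-type integrals on which the last
two rested. In logarithmic coordinates the dual integral can be moved as a whole
to one explicit horizontal line. On this line the large factor of the integrand
peaks exactly at its saddle points, and dominated convergence gives the limits.
The exact formulas we need are derived from basic properties of Jack polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Circular Jacobi ensembles}

Let $\beta>0$ and $\re b>-1/2$. Throughout, $\alpha=\beta/2$ and
$\Delta(z)=\prod_{j<k}(z_k-z_j)$. The circular Jacobi ensemble
\cite{bnr,forrester} is the law of $N$ points $z_k=e^{i\theta_k}$ with density
\begin{equation}\label{density}
\frac{1}{M_N(\bar b,b)}\prod_{k=1}^N(1-z_k)^{\bar b}(1-\bar z_k)^{b}\,
|\Delta(z)|^{\beta}
\end{equation}
on $[0,2\pi)^N$. All complex powers are principal. With general exponents
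$a',b'$ in place of $\bar b,b$, where $\re(a'+b')>-1$, the total mass is the
Morris integral \cite[Chap.~4]{forrester}
\begin{equation}\label{morris}
M_N(a',b')=(2\pi)^N\prod_{j=0}^{N-1}
\frac{\Gamma(1+\alpha+j\alpha)\,\Gamma(1+a'+b'+j\alpha)}
{\Gamma(1+\alpha)\,\Gamma(1+a'+j\alpha)\,\Gamma(1+b'+j\alpha)}.
\end{equation}
The choice $b=0$ gives Dyson's circular ensemble. Any other fixed $b$ creates a
spectrum singularity at $z=1$.

\subsection{Limiting spectral measure}

When $b=\beta Nd/2$ with $d>0$, a gap opens around $z=1$. Define
$\theta_d\in(0,\pi)$ by $\sin(\theta_d/2)=d/(1+d)$. Bourgade, Nikeghbali and
Rouault \cite{bnr} showed that the angles have the limiting density
\begin{equation}\label{rho}
\rho(\theta)=\frac1{2\pi}\sqrt{1+2d-d^2\cot^2(\theta/2)},
\qquad \theta_d<\theta<2\pi-\theta_d .
\end{equation}
This interval is the bulk and its endpoints are the soft edges. We use their
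result only to interpret the scales.

\subsection{Correlations}

Put $\phi(s)=\prod_{k=1}^N(1-sz_k)$. For fixed $m,n\ge0$ with $r=m+n\geq1$, we
study
\[
K_{b,N}(s;t)=\mathbb E\Big[\prod_{j=1}^m\phi(s_j)
\prod_{k=1}^n\overline{\phi(t_k)}\Big].
\]
We set $s_{m+k}=1/\bar t_k$, so that $s_{m+k}=t_k$ on the unit circle, and write
$s=(s_1,\dots,s_r)$. To look near the angle $\theta$ at a scale $\rho$, we take
\begin{equation}\label{scaling}
s_j=\exp\Big(i\theta+\frac{ix_j}{\rho N}\Big),\qquad j=1,\dots,r .
\end{equation}
All limits and error terms below are uniform for $x$ in bounded subsets of
$\C^r$.

\subsection{Goal and organization of the paper}

The main result of Liu \cite{liu} is the large $N$ behavior of $K_{b,N}$ at the
singularity, in the bulk and at the soft edge (Theorems 3.4, 4.1 and 4.3 there).
These are Theorems \ref{thm:zero}, \ref{thm:bulk} and \ref{thm:edge} below. We
prove them for the same range of parameters and with all constants, correcting
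two misprints in the edge constant (Remark \ref{rem:misprint}). We do not revisit
the corollaries for even $\beta$ or the transition $b\to\infty$ in \cite{liu}.

Liu starts from Kaneko's Selberg correlation integral \cite{kaneko} and a
connection formula for the multivariate ${}_2F_1$. These give the limit at the
singularity. For the other two limits, Yan's formula \cite{yan} turns $K_{b,N}$
into an $r$-fold integral containing the non-analytic factor
$|\Delta|^{4/\beta}$. The main difficulty lies in this integral. It is handled by
the extension of steepest descent to Selberg-type integrals that Desrosiers and
Liu developed for the classical ensembles \cite[Section~3]{dl}. Shen and Forrester
\cite{sf} later simplified the bulk computation for the classical ensembles in
the case of coinciding arguments, again by steepest descent. For fixed $b$ there
is also a probabilistic approach through a limiting random entire function, due
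to Li and Valk\'o \cite{lv} and extended to moments by Assiotis and Najnudel
\cite{an}. For $b$ proportional to $N$ we know of no proof other than the
original one.

We keep the dual integral of \cite{liu} and the translation formula of \cite{dl},
and prove both. Three observations then replace the steepest descent theory.
\begin{enumerate}
\item In logarithmic coordinates the non-analytic factor depends only on
differences of the variables. So all variables can be shifted together, as is
familiar for Gaussian matrix integrals.
\item After the shift by $i(\pi-\theta)/2$, the large factor $A(w)^N$ satisfies
\[
\frac{A'(w)}{A(w)}=\frac{(1+d)\sin(\theta/2)-d\cosh w}{\sinh w-i\cos(\theta/2)} .
\]
The saddle points are now real, and they are the global maxima of $|A|$ on $\R$,
both in the bulk and at the edge.
\item The kernel that couples the variables is bounded by a product of functions
of one variable. So every estimate is one-dimensional.
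\end{enumerate}

Section \ref{sec:jack} lists the facts on Jack polynomials that we quote and
draws two consequences. Section \ref{sec:zero} obtains a finite series for
$K_{b,N}$, from which the limit at the singularity is read off. Section
\ref{sec:d} treats the bulk and the edge. Apart from the listed facts, we quote
only the integrals of Morris, Selberg and Mehta.

\section{Jack polynomials and hypergeometric functions}\label{sec:jack}

\subsection{Partitions and Jack polynomials}

Let $\kappa$ be a partition with conjugate $\kappa'$. For a box $\square=(i,j)$
put $c(\square)=j-1-(i-1)/\alpha$, and define
\[
c(\kappa)=\sum_{\square\in\kappa}c(\square),\quad
[a]_\kappa=\prod_{\square\in\kappa}(a+c(\square)),\quad
h_\kappa=\prod_{(i,j)\in\kappa}\Big(1+\kappa_i-j+\frac{\kappa'_j-i}{\alpha}\Big).
\]
Let $P_\kappa=P_\kappa^{(\alpha)}$ be the monic Jack polynomial in $r$ variables,
and let $P^*_\kappa=P_\kappa/P_\kappa(1^r)$. Here $a^r$ denotes $a$ repeated $r$
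times when it appears as an argument. Sums run over partitions with at most $r$
parts. Scalar operations act on vectors coordinatewise, and $\|x\|=\max_j|x_j|$.
Put $p_1=\sum_j y_j$, $E_k=\sum_jy_j^k\partial_j$ and
\[
H=\frac12\sum_jy_j^2\partial_j^2
+\frac1\alpha\sum_{j<k}\frac{y_jy_k}{y_j-y_k}(\partial_j-\partial_k).
\]
We use four standard facts; see \cite{stanley}, \cite[Chap.~VI]{macdonald} and
\cite[Chap.~12]{forrester}.
\begin{itemize}
\item[(J1)] $P_\kappa$ is symmetric, homogeneous of degree $|\kappa|$, and of
degree $\kappa_1$ in each variable. Its coefficients are nonnegative \cite{ks},
and $HP_\kappa=c(\kappa)P_\kappa$.
\item[(J2)] $P^*_\kappa(1^l,0^{r-l})=[l/\alpha]_\kappa/[r/\alpha]_\kappa$, and
\[
g_\kappa(N):=P^{(1/\alpha)}_{\kappa'}(1^N)
=h_\kappa^{-1}\prod_{\square\in\kappa}(N-c(\square)).
\]
In particular $g_\kappa(N)\ge0$, and $g_\kappa(N)=0$ if $\kappa_1>N$.
\item[(J3)] $\prod_{j,k}(1+y_j\zeta_k)=\sum_\kappa
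P_\kappa(y)P^{(1/\alpha)}_{\kappa'}(\zeta)$ and
$e^{p_1}=\sum_\kappa P_\kappa/h_\kappa$.
\item[(J4)] There are numbers $\binom\kappa\mu$, indexed by pairs in which
$\kappa$ is $\mu$ plus one box $\kappa/\mu$, such that
\[
p_1\frac{P_\mu}{h_\mu}=\sum_\kappa\binom\kappa\mu\frac{P_\kappa}{h_\kappa},
\qquad E_0P^*_\kappa=\sum_\mu\binom\kappa\mu P^*_\mu .
\]
(The first is the Pieri rule. Given it, the second is \cite[Eq.~(3.3)]{bf}
written in coefficients.)
\end{itemize}

\subsection{Hypergeometric series}

We need the two series
\[
\FF(x;y)=\sum_\kappa\frac{P^*_\kappa(x)P_\kappa(y)}{h_\kappa},\qquad
{}_1F_1(u;v;x)=\sum_\kappa\frac{[u]_\kappa}{[v]_\kappa}\frac{P_\kappa(x)}{h_\kappa},
\]
and the polynomial kernel
\[
G_N(x;y)=\sum_\kappa g_\kappa(N)P^*_\kappa(x)P_\kappa(y).
\]
In the usual notation $G_N(x;y)={}_1\mathcal F_0(-N;-x;y)$. It is symmetric under
$x\leftrightarrow y$, has degree at most $N$ in each variable, and satisfies
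$G_N(ax;y)=G_N(x;ay)$.

\begin{lemma}\label{lem:kernel}
We have $G_N(x/N;y)\to\FF(x;y)$ locally uniformly, and
\begin{gather}
|G_N(x;y)|\le\prod_{j=1}^r(1+\|x\|\,|y_j|)^N,\label{bound}\\
G_N(a+x;y)=\prod_{j=1}^r(1+ay_j)^N\,G_N\Big(x;\frac{y}{1+ay}\Big).\label{transl}
\end{gather}
\end{lemma}

Formula \eqref{transl}, and its deduction from a differential equation, are due
to Desrosiers and Liu \cite[Proposition~2.2]{dl}.

\begin{proof}
By (J1), $|P^*_\kappa(x)P_\kappa(y)|\le P_\kappa(\|x\|\,|y|)$. So \eqref{bound}
is (J3) with $\zeta=1^N$. The numbers $h_\kappa g_\kappa(N)N^{-|\kappa|}$ tend to
$1$ and are at most $(1+r/\alpha)^{|\kappa|}$. Hence the limit may be taken
termwise, with the second series in (J3) as a majorant.

Since $[H,p_1]=E_2$, facts (J1) and (J4) give
\[
(Np_1-E_2)\frac{P_\mu}{h_\mu}
=\sum_\kappa\binom\kappa\mu\big(N-c(\kappa/\mu)\big)\frac{P_\kappa}{h_\kappa}.
\]
Comparing coefficients of $P^*_\mu(x)$, we see that $E_0$ acting on $x$ and
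$Np_1-E_2$ acting on $y$ have the same effect on $G_N$. This says that
$\prod_j(1+ay_j)^NG_N(x-a;y/(1+ay))$ has zero derivative in $a$, which is
\eqref{transl}.
\end{proof}

Letting $N\to\infty$ in \eqref{transl} gives
$\FF(x;a+y)=e^{ap_1(x)}\FF(x;y)$. Together with (J2) this shows, for $r=2l$,
\begin{equation}\label{twovalues}
\FF\big(x;(i\pi)^l,(-i\pi)^l\big)
=e^{-i\pi p_1(x)}\,{}_1F_1(l/\alpha;2l/\alpha;2\pi ix).
\end{equation}

\subsection{Selberg averages}

Write the Selberg weight as
\[
W_{u,v}(y)=\prod_{j=1}^r y_j^{u-1-(r-1)/\alpha}(1-y_j)^{v-u-1-(r-1)/\alpha}\,
|\Delta(y)|^{2/\alpha}.
\]
Case (a) of the next statement is the integral of Kadell \cite{kadell} and Kaneko
\cite{kaneko}. The proof, by integration by parts, is in the spirit of
\cite{kaneko}. We include it because it gives case (b) at the same time.

\begin{proposition}\label{prop:kadell}
The identity
\[
\int P^*_\kappa\,W_{u,v}\,dy=\frac{[u]_\kappa}{[v]_\kappa}\int W_{u,v}\,dy
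\]
holds
\begin{itemize}
\item[(a)] over $[0,1]^r$, if $\re u$ and $\re(v-u)$ exceed $(r-1)/\alpha$;
\item[(b)] over $(\frac12+i\R)^r$, if $\re v<1-\kappa_1$.
\end{itemize}
\end{proposition}

\begin{proof}
Both sides are holomorphic in $(u,v)$ on these convex domains. So we may assume
that $\re u$ and $\re(v-u)$ are large in case (a), and that $-\re v$ is large in
case (b). Consider the operator
\begin{align*}
L&=W_{u,v}^{-1}\sum_j\partial_j\,W_{u,v}\,y_j(1-y_j)\,\partial_j\\
&=\sum_j\big(y_j(1-y_j)\partial_j^2+(u-vy_j)\partial_j\big)
+\frac1\alpha\sum_{j<k}\frac{y_j+y_k-2y_jy_k}{y_j-y_k}(\partial_j-\partial_k)\\
&=[E_0,H]+uE_0-2H-vE_1 .
\end{align*}
By the last form, (J1) and (J4),
\begin{equation}\label{LP}
LP^*_\lambda=\sum_\mu\binom\lambda\mu\big(u+c(\lambda/\mu)\big)P^*_\mu
-\big(2c(\lambda)+v|\lambda|\big)P^*_\lambda .
\end{equation}
By the first form, $\int W_{u,v}LP^*_\lambda\,dy=0$ for $\lambda\subseteq\kappa$.
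Indeed, $W_{u,v}\,y_j(1-y_j)\partial_jP^*_\lambda$ is absolutely continuous in
$y_j$, has an integrable derivative, and vanishes at both ends of the path. Thus
the numbers $a_\lambda=\int P^*_\lambda W_{u,v}\,dy$ satisfy
\begin{equation}\label{rec}
\big(2c(\lambda)+v|\lambda|\big)a_\lambda
=\sum_\mu\binom\lambda\mu\big(u+c(\lambda/\mu)\big)a_\mu .
\end{equation}
As $|v|$ is large, this determines them from $a_\emptyset$.

When $u=v$, the middle form of $L$ shows that $(Lf)(1^r)=0$ for every symmetric
polynomial $f$. So \eqref{LP} gives
$2c(\lambda)+v|\lambda|=\sum_\mu\binom\lambda\mu(v+c(\lambda/\mu))$. Multiplying
this by $[u]_\lambda/[v]_\lambda$ shows that
$a_\lambda=a_\emptyset[u]_\lambda/[v]_\lambda$ solves \eqref{rec}.
\end{proof}

\section{Spectrum singularity}\label{sec:zero}

From now on
\[
u=(b+n)/\alpha,\qquad v=(b+\bar b+r)/\alpha,\qquad (a)_N=\Gamma(a+N)/\Gamma(a).
\]
The following formula is equivalent to \cite[Proposition~3.1]{liu}. Expanding
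about $s=1$ from the start makes a connection formula unnecessary.

\begin{proposition}\label{prop:series}
For $\re b>-1/2$,
\begin{equation}\label{series}
K_{b,N}(s;t)=C_N\prod_{k=1}^n\bar t_k^{\,N}
\sum_\kappa g_\kappa(N)\frac{[u]_\kappa}{[v]_\kappa}P_\kappa(s-1),
\end{equation}
where
\[
C_N=\frac{\prod_{j=1}^r((b+\bar b+j)/\alpha)_N}
{\prod_{j=1}^m((\bar b+j)/\alpha)_N\,\prod_{j=1}^n((b+j)/\alpha)_N}.
\]
\end{proposition}

\begin{proof}
Put $\zeta=1/(1-\bar z)$, so that $\zeta\in\frac12+i\R$ and $1-\zeta=1/(1-z)$.
Then
\[
1-s_jz=(1-z)\big(1+(s_j-1)\zeta\big),\qquad
1-\bar t_k\bar z=\bar t_k(1-\bar z)\big(1+(s_{m+k}-1)\zeta\big).
\]
Absorb the factors $1-z$ and $1-\bar z$ into \eqref{density}. We get
\[
K_{b,N}(s;t)=\frac{M_N(\bar b+m,b+n)}{M_N(\bar b,b)}\prod_{k=1}^n\bar t_k^{\,N}\;
\Big\langle\prod_{j=1}^r\prod_{k=1}^N\big(1+(s_j-1)\zeta_k\big)\Big\rangle ,
\]
where the brackets denote the normalized average with exponents $\bar b+m$ and
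$b+n$. By \eqref{morris} the ratio in front is $C_N$.

We have $|z_j-z_k|=|\zeta_j-\zeta_k|/|\zeta_j\zeta_k|$,
$d\theta=|d\zeta|/|\zeta|^2$ and $|\zeta|^2=\zeta(1-\zeta)$. So in the variables
$\zeta_k$ the weight is the Selberg weight with $(r,\alpha,u,v)$ replaced by
$(N,1/\alpha,-\alpha u,-\alpha v)$. Expand the product by (J3). Since
$\kappa'_1\le r$ and $\re(-\alpha v)<1-r$, Proposition \ref{prop:kadell}(b)
applies to every term and gives
\[
\big\langle P^{(1/\alpha)}_{\kappa'}(\zeta)\big\rangle
=g_\kappa(N)\prod_{(i,j)\in\kappa}
\frac{-\alpha u+(i-1)-\alpha(j-1)}{-\alpha v+(i-1)-\alpha(j-1)}
=g_\kappa(N)\frac{[u]_\kappa}{[v]_\kappa}.\qedhere
\]
\end{proof}

Liu's limit function is
$S_b(x)=\gamma_{m,n}(b)\,e^{-ip_1(x)/2}\,{}_1F_1(u;v;ix)$, where
\[
\gamma_{m,n}(b)=\frac{\prod_{j=1}^m\Gamma((\bar b+j)/\alpha)\,
\prod_{j=1}^n\Gamma((b+j)/\alpha)}{\prod_{j=1}^r\Gamma((b+\bar b+j)/\alpha)} .
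\]

\begin{theorem}[Limit at zero]\label{thm:zero}
Fix $b$ with $\re b>-1/2$ and a constant $\rho\ne0$, and take $\theta=0$ in
\eqref{scaling}. Then
\[
\lim_{N\to\infty}N^{-2(mn+bm+\bar bn)/\beta}K_{b,N}(s;t)
=\prod_{j\le m}e^{ix_j/(2\rho)}\prod_{j>m}e^{-ix_j/(2\rho)}\;S_b(x/\rho).
\]
\end{theorem}

\begin{proof}
From $(a)_N\sim N!\,N^{a-1}/\Gamma(a)$ we get
$C_N\sim\gamma_{m,n}(b)N^{(mn+bm+\bar bn)/\alpha}$. Also
$\prod_k\bar t_k^{\,N}=\prod_{j>m}e^{-ix_j/\rho}$ and $N(s-1)\to ix/\rho$. In the
first $r$ rows, $\re(v+c(\square))\ge(2\re b+1)/\alpha>0$. So
$|[u]_\kappa/[v]_\kappa|$ grows at most exponentially in $|\kappa|$. As in Lemma
\ref{lem:kernel}, we may pass to the limit termwise in \eqref{series}, and the
sum tends to ${}_1F_1(u;v;ix/\rho)$.
\end{proof}

\section{Limits for $b=\beta Nd/2$}\label{sec:d}

\subsection{General procedure}

Let $b=\beta Nd/2$ with $d>0$, and fix $\theta\in[\theta_d,2\pi-\theta_d]$. Put
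\[
D=1+2d,\qquad \psi=(\pi-\theta)/2,\qquad\text{so that}\quad
\cos\psi=\sin\tfrac\theta2,\quad\sin\psi=\cos\tfrac\theta2 .
\]
The scale $\rho$ in \eqref{scaling} will be a nonzero real multiple of $1$ or of
$N^{-1/3}$. In both cases $N\rho^2\to\infty$. Our only contour deformation is the
following.

\begin{lemma}\label{lem:shift}
Let $V$ be a function on $\R^r$ with $V(w+h)=V(w)$ for all $h\in\R$. Let
$\Sigma\subset\C$ be an open horizontal strip and $F$ a holomorphic function on
$\Sigma^r$. If $V(w)F(w+h)$ has an integrable majorant, locally uniformly in
$h\in\Sigma$, then $\int_{\R^r}V(w)F(w+h)\,dw$ does not depend on $h\in\Sigma$.
\end{lemma}

\begin{proof}
The integral is holomorphic in $h$ and is unchanged by real shifts of $h$.
\end{proof}

On the strip $|\im w|\le1$ the function $U(w)=2\cosh\frac{w+i\psi}2$ has positive
real part. Define there
\begin{gather*}
A(w)=\frac{2i\sinh\frac{w-i\psi}2}{U(w)^{D}},\qquad
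B(w)=\frac{e^{(n-m)w/\beta}}{U(w)^{2r/\beta}},\\
Z(w)=\frac12\Big(\coth\frac{w-i\psi}2-id\tan\psi\Big).
\end{gather*}
On this strip $B$ is bounded, while $A$ and $AZ$ are holomorphic and
$O(e^{-d|\re w|})$. For $r$ points on a common horizontal line put
\begin{equation}\label{V}
V(w)=\prod_{j<k}\Big|2\sinh\frac{w_j-w_k}2\Big|^{4/\beta}
=O\Big(\prod_je^{2r|\re w_j|/\beta}\Big).
\end{equation}
We also need Mehta's integral \cite[Chap.~4]{forrester}
\[
\Gamma_l:=\int_{\R^l}e^{-\sum_j\tau_j^2/2}|\Delta(\tau)|^{4/\beta}d\tau
=(2\pi)^{l/2}\prod_{j=1}^l\frac{\Gamma(1+j/\alpha)}{\Gamma(1+1/\alpha)},
\]
and the elementary factors
\begin{align*}
\mathcal E(x)&=\exp\Big\{\frac1{2\rho}\Big[(i-d\cot\tfrac\theta2)\sum_{j\le m}x_j
-(i+d\cot\tfrac\theta2)\sum_{j>m}x_j\Big]\Big\},\\
\chi_N&=\exp\{i(m-n)(N\theta/2-r\psi/\beta)\},\\
\Lambda_N&=N^{\frac r2+\frac{r(r-1)}\beta}\,
D^{rDN-\frac r2+\frac{r(r+1)}\beta}\,
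d^{-rdN+\frac r2+\frac{m^2+n^2-r}\beta}\\
&\qquad\times(1+d)^{-r(1+d)N+\frac r2-\frac{m^2+n^2+r}\beta}.
\end{align*}

\begin{proposition}\label{prop:line}
As $N\to\infty$,
\[
K_{b,N}(s;t)=(1+o(1))\,\Gamma_r^{-1}\chi_N\Lambda_N\,\mathcal E(x)\,J_N,
\]
where, for any $h\in[-1,1]$,
\begin{equation}\label{J}
J_N=\int_{(\R+ih)^r}G_N(\delta;Z(w))\prod_{j=1}^rA(w_j)^NB(w_j)\;V(w)\,dw,
\end{equation}
and $\delta_j=(1+o(1))\,ix_j/(\rho N)$ does not depend on $w$.
\end{proposition}

\begin{proof}
Now $u=dN+n/\alpha$ and $v=2dN+r/\alpha$. For large $N$, Proposition
\ref{prop:kadell}(a) shows that the sum in \eqref{series} is the average of
$G_N(s-1;y)$ against $W_{u,v}$ on $[0,1]^r$. Selberg's integral
\cite[Chap.~4]{forrester} reads
\[
\int_{[0,1]^r}W_{u,v}\,dy=\frac{\Gamma_r}{(2\pi)^{r/2}}
\prod_{j=0}^{r-1}\frac{\Gamma(u-j/\alpha)\Gamma(v-u-j/\alpha)}{\Gamma(v-j/\alpha)}.
\]
With $\Pi_k=\prod_{j=1}^k\Gamma((1+d)N+j/\alpha)\,\Gamma(dN+(1-j)/\alpha)$,
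Stirling's formula gives
\[
\frac{C_N}{\int W_{u,v}\,dy}
=\frac{(2\pi)^{r/2}}{\Gamma_r}\,
\frac{\prod_{j=1}^r\Gamma(DN+j/\alpha)}{\Pi_m\Pi_n}\sim\frac{\Lambda_N}{\Gamma_r}.
\]

Substitute $y=1/(1+e^{-\xi})$. Then
\[
W_{u,v}(y)\,dy=V(\xi)\prod_je^{(n-m)\xi_j/\beta}
\Big(2\cosh\frac{\xi_j}2\Big)^{-v}d\xi .
\]
Apart from $V$, the integrand is holomorphic for $|\im\xi_j|<\pi$ and is
$O(\prod_je^{-dN|\re\xi_j|})$ on closed substrips. By \eqref{V} and Lemma
\ref{lem:shift} we may therefore put $\xi=w+i\psi$ with $w\in(\R+ih)^r$.

Let $\hat\delta_j=e^{ix_j/(\rho N)}-1$, so that
$s-1=(e^{i\theta}-1)+e^{i\theta}\hat\delta$. Since
$e^{i\theta+\xi}=-e^{w-i\psi}$, we have
\[
1+(e^{i\theta}-1)y=e^{i\theta/2}\,\frac{2i\sinh\frac{w-i\psi}2}{U(w)},\qquad
\frac{e^{i\theta}y}{1+(e^{i\theta}-1)y}=Y+Z(w),
\]
where $Y=(1+id\tan\psi)/2$. Apply \eqref{transl} twice, first with
$a=e^{i\theta}-1$ and then in the second argument with $a=Y$. This gives
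\[
G_N(s-1;y)=e^{irN\theta/2}\prod_j\big(A(w_j)U(w_j)^{2d}\big)^N
\prod_j(1+Y\hat\delta_j)^N\;G_N(\delta;Z(w)),
\]
with $\delta=\hat\delta/(1+Y\hat\delta)$. A pole of $Z$ is harmless, because
$A^N$ cancels it. The factors $U(w_j)^{2dN}$ cancel against the weight, which
leaves $e^{ir(n-m)\psi/\beta}V(w)\prod_jB(w_j)$. Finally,
$(1+Y\hat\delta_j)^N\sim e^{iYx_j/\rho}$ because $N\rho^2\to\infty$, and
$\prod_k\bar t_k^{\,N}=e^{-inN\theta}\prod_{j>m}e^{-ix_j/\rho}$. These factors
combine to $\chi_N\mathcal E(x)$.
\end{proof}

The reason for choosing this line is the identity
\begin{equation}\label{key}
\frac{A'(w)}{A(w)}=\frac12\coth\frac{w-i\psi}2-\frac D2\tanh\frac{w+i\psi}2
=\frac{(1+d)\cos\psi-d\cosh w}{\sinh w-i\sin\psi}.
\end{equation}
Define $\omega\ge0$ by $d\cosh\omega=(1+d)\cos\psi$. Then $\omega>0$ in the bulk
and $\omega=0$ at the edges. For real $w$ we have $A(-w)=\overline{A(w)}$, and
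for $w>0$ the real part of \eqref{key} has the sign of $\omega-w$. Hence
\emph{the maximum of $|A|$ on $\R$ is attained exactly at the saddle points
$\pm\omega$}. Call this maximum $R$. For real $w$,
\[
|U(w)|^2=2(\cosh w+\cos\psi),\qquad
\big|2\sinh\tfrac{w-i\psi}2\big|^2=2(\cosh w-\cos\psi),
\]
and therefore
\begin{equation}\label{values}
|U(\omega)|^2=\frac{2D\cos\psi}{d},\qquad
R=\Big(\frac{d}{2\cos\psi}\Big)^{d}D^{-D/2}.
\end{equation}

\begin{lemma}\label{lem:local}
Fix $\eta>0$ and let $h=h_N\to0$. The part of \eqref{J} in which some $\re w_j$
is at distance at least $\eta$ from $\{\pm\omega\}$ is $O(R^{rN}e^{-c_0N})$ for
some $c_0>0$.
\end{lemma}

\begin{proof}
Put $T=|A|+\|\delta\|\,|AZ|$. By \eqref{bound} and \eqref{V}, the integrand is
\[
O\Big(\prod_jT(w_j)^Ne^{2r|\re w_j|/\beta}\Big).
\]
We have $T=O(e^{-d|\re w|})$, so a fixed number of the factors $T(w_j)$ makes the
integral over $w_j$ converge. Bound the remaining factors by their suprema. Since
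$h,\delta\to0$, we have $T(\sigma+ih)\to|A(\sigma)|$ uniformly in $\sigma\in\R$.
Thus $T\le R+o(1)$ on the whole line, and $T\le Re^{-2c_0}$ at distance at least
$\eta$ from $\pm\omega$, for some $c_0>0$ and all large $N$.
\end{proof}

\subsection{Bulk limits}

\begin{theorem}[Bulk limit]\label{thm:bulk}
Let $\theta_d<\theta<2\pi-\theta_d$, let $\rho=\rho(\theta)$ be given by
\eqref{rho}, and let $r=2l$. Under the scaling \eqref{scaling},
\[
\lim_{N\to\infty}\frac{K_{b,N}(s;t)}{\Psi_N\,\mathcal E(x)}
=\gamma_{l,l}(0)\,e^{-i\pi p_1(x)}\,{}_1F_1(2l/\beta;4l/\beta;2\pi ix),
\]
where
\begin{multline*}
\Psi_N=\chi_N\,(2\pi\rho)^{\frac{2l(l+1)}\beta-l}\,(2\sin\tfrac\theta2)^{-2ldN}\,
N^{\frac{2l^2}\beta}\,d^{\frac{(m-n)^2}{2\beta}}\\
\times(1+d)^{-2l(1+d)N+l-\frac{m^2+n^2+r}\beta}\,
D^{lDN-\frac l2+\frac{l(l+1)}\beta}.
\end{multline*}
\end{theorem}

\begin{proof}
By \eqref{rho}, $d\sinh\omega=2\pi\rho\cos\psi$. From
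$\coth\frac{w-i\psi}2=\frac{\sinh w+i\sin\psi}{\cosh w-\cos\psi}$ and \eqref{key}
we obtain
\[
Z(\pm\omega)=\pm\pi\rho,\qquad
q_\pm:=-(A'/A)'(\pm\omega)=\frac{d\sinh\omega}{\sinh\omega\mp i\sin\psi}.
\]
The numbers $q_\pm$ are conjugate, have positive real part, and have modulus
$2\pi\rho d/\sqrt D$.

Take $h=0$ and a small $\eta<\omega$. By Lemma \ref{lem:local} it suffices to
consider the boxes in which $k$ variables are within $\eta$ of $\omega$ and the
other $2l-k$ are within $\eta$ of $-\omega$. Put $w_j=\pm\omega+\tau_j/\sqrt N$.
On such a box:
\begin{itemize}
\item $(A(w_j)/A(\pm\omega))^N$ tends to $e^{-q_\pm\tau_j^2/2}$ and is bounded
by $e^{-\tau_j^2\re q_\pm/4}$;
\item $G_N(\delta;Z(w))$ is bounded, and tends to
$\FF(x;(i\pi)^k,(-i\pi)^{2l-k})$, by Lemma \ref{lem:kernel};
\item $V(w)$ is at most a constant times the product of the two factors
$|\Delta(\tau/\sqrt N)|^{4/\beta}$ belonging to the two groups, and is asymptotic
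to $(2\sinh\omega)^{4k(2l-k)/\beta}$ times this product.
\end{itemize}
So the box contributes $O(R^{2lN}N^{-l-2l(l-1)/\beta-2(k-l)^2/\beta})$, and only
the $\binom{2l}l$ boxes with $k=l$ matter. On these we apply dominated
convergence. By scaling and analyticity, each group gives the Gaussian integral
$\Gamma_l\,q_\pm^{-l/2-l(l-1)/\beta}$. Moreover $A(\omega)A(-\omega)=R^2$, and by
\eqref{values}
\[
\big(B(\omega)B(-\omega)\big)^l(2\sinh\omega)^{4l^2/\beta}
=\Big(\frac{2\sinh\omega}{|U(\omega)|^2}\Big)^{4l^2/\beta}
=\Big(\frac{2\pi\rho}{D}\Big)^{4l^2/\beta}.
\]
Hence
\[
\frac{J_N}{\Omega_N}\to\binom{2l}l\Gamma_l^2\;\FF\big(x;(i\pi)^l,(-i\pi)^l\big),
\]
where
\[
\Omega_N=R^{2lN}\Big(\frac{2\pi\rho}D\Big)^{4l^2/\beta}
\Big(\frac{2\pi\rho dN}{\sqrt D}\Big)^{-l-2l(l-1)/\beta}.
\]
Adding exponents shows that $\chi_N\Lambda_N\Omega_N=\Psi_N$. Also
$\binom{2l}l\Gamma_l^2/\Gamma_{2l}=\gamma_{l,l}(0)$. The theorem follows from
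Proposition \ref{prop:line} and \eqref{twovalues}.
\end{proof}

\subsection{Soft edge limits}

The multivariate Airy function \cite{des,dl} is
\begin{equation}\label{airy}
\Ai_r(x)=\frac1{(2\pi)^r}\int_{(\R+i)^r}e^{i\sum_j\tau_j^3/3}\,
|\Delta(\tau)|^{4/\beta}\,\FF(x;i\tau)\,d\tau .
\end{equation}
The integral converges absolutely, because
$|\FF(x;i\tau)|\le\exp(\|x\|\sum_j|\tau_j|)$. In \cite{liu} it is written as an
oscillatory integral over $\R^r$; the raised contour is that of
\cite[Definition~1.1]{dl2}. The two agree in the usual sense: insert the factor
$e^{-a\sum_j\tau_j^2}$ over $\R^r$, apply Lemma \ref{lem:shift}, and let
$a\downarrow0$.

Below, upper signs refer to $\theta=\theta_d$ and lower signs to
$\theta=2\pi-\theta_d$. Thus $\cos\psi=d/(1+d)$ and $\sin\psi=\pm\sqrt D/(1+d)$.

\begin{theorem}[Soft edge limit]\label{thm:edge}
Let $\theta=\theta_d$ or $\theta=2\pi-\theta_d$, and let
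\[
\rho=\mp\big(1-\sin\tfrac{\theta_d}2\big)^{-2/3}
\big(\cot\tfrac{\theta_d}2\big)^{1/3}(4N)^{-1/3}.
\]
Under the scaling \eqref{scaling},
\[
\lim_{N\to\infty}\frac{K_{b,N}(s;t)}{\Phi_N\,\mathcal E(x)}
=\frac{(2\pi)^r}{\Gamma_r}\,\Ai_r(x),
\]
where
\begin{align*}
\Phi_N={}&e^{\pm i(m-n)N\theta_d/2}
\Big(\frac{\sqrt D-i}{\sqrt D+i}\Big)^{\pm(m-n)r/\beta}
N^{\frac r6+\frac{r(r-1)}{3\beta}}\\
&\times2^{-rdN+\frac r3-\frac{r(r+2)}{3\beta}}\;
d^{-rdN+\frac r6+\frac{m^2+n^2-4mn-r}{3\beta}}\\
&\times(1+d)^{-rN+\frac r6-\frac{2m^2+2n^2-2mn+r}{3\beta}}\;
D^{\frac{rDN}2-\frac r3+\frac{r(r+2)}{3\beta}} .
\end{align*}
\end{theorem}

\begin{proof}
Let $\varepsilon$ be the real cube root of $2\sin\psi/(dN)$, so that
$\rho=-(1+d)\varepsilon/2$. Take $h=-\varepsilon$ in \eqref{J} and put
$w_j=-\varepsilon\tau_j$ with $\tau_j\in\R+i$. By Lemma \ref{lem:local} we may
restrict to $|\varepsilon\re\tau_j|\le\eta$, for a small fixed $\eta$.

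We have $A(0)=\pm R$, $Z(0)=0$ and $Z'(0)=(1+d)/2$. Put
$f_N(\tau)=N\log(A(-\varepsilon\tau)/A(0))$. Then \eqref{key} gives, for
$|\varepsilon\tau|\le2\eta$,
\[
f_N'(\tau)=i\tau^2\big(1+O(\varepsilon\tau)\big),\qquad
Z(-\varepsilon\tau)=\rho\tau\big(1+O(\varepsilon\tau)\big).
\]
In particular $f_N(\tau)\to i\tau^3/3$. For real $\sigma$ we have
$\re f_N(\sigma)\le0$, since $|A|$ is largest at $0$. Hence, for
$|\varepsilon\sigma|\le\eta$ and $\eta$ small,
\[
\re f_N(\sigma+i)\le\re\int_0^1if_N'(\sigma+ia)\,da
=-\sigma^2+\frac13+O\big(\eta(\sigma^2+1)\big)\le1-\frac{\sigma^2}2 .
\]
By Lemma \ref{lem:kernel}, $G_N(\delta;Z)=G_N(\rho\delta;Z/\rho)$ tends to
$\FF(x;i\tau)$ and is at most $\exp(O(\sum_j|\tau_j|))$ in modulus. Finally,
$V(w)/|\Delta(\varepsilon\tau)|^{4/\beta}$ is bounded and tends to $1$. So
dominated convergence applies and gives $J_N/\Omega_N\to(2\pi)^r\Ai_r(x)$, where
now
\[
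\Omega_N=(\pm R)^{rN}B(0)^r\,|\varepsilon|^{r+2r(r-1)/\beta}.
\]
By \eqref{values} and the choice of $\varepsilon$,
\[
R=\Big(\frac{1+d}2\Big)^dD^{-D/2},\qquad
B(0)=\Big(\frac{2D}{1+d}\Big)^{-r/\beta},\qquad
|\varepsilon|^3=\frac{2\sqrt D}{d(1+d)N}.
\]
Since $e^{-i|\psi|}=(\sqrt D-i)/(\sqrt D+i)$, the number $(\pm1)^{rN}\chi_N$ is
the phase of $\Phi_N$. Adding exponents gives $\chi_N\Lambda_N\Omega_N=\Phi_N$,
and Proposition \ref{prop:line} completes the proof.
\end{proof}

\begin{remark}\label{rem:misprint}
The constant $\Psi_N$ agrees with that of \cite{liu}. The constant $\Phi_N$
differs in two places from the one printed in the August 2014 version of
\cite[Theorem~4.3]{liu}. There the term $rDN/2$ in the exponent of $D$ has a
minus sign, and the factor $d^{r/6}$ is missing. Both are misprints: the
intermediate formulas of \cite{liu} lead to the values given here. The sign can
also be checked against the exponential rate of $\Psi_N$ as $\theta\to\theta_d$.
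\end{remark}

\end{document}
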